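\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Large almost canonical subsets in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every coloring of the $k$-tuples of an $N$-element set, with no restriction on the number of colors, has a subset of size $c(k,\epsilon)(\log N/\log\log N)^{1/(k-1)}$ in which all but an $\epsilon$ fraction of the $k$-tuples follow one of $3^k$ canonical patterns. This is best possible up to the constant, and already for triples the $2^k$ classical patterns of Erd\H{o}s and Rado do not suffice. The result follows from a determination of the canonical Ramsey number of the complete $d$-partite $k$-uniform hypergraph with parts of size $n$: with $\ell$ colors it is $\min(\ell,n)^{\Theta(n^{k-1})}$, uniformly for $2\le \ell\le\infty$. For fixed $\ell$ this contains the theorems of Conlon, Fox and Sudakov and of Mubayi on almost monochromatic sets. For $d=k$ and $\ell=\infty$ it gives the correct exponent in Rado's partite canonical theorem in every uniformity.
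\end{abstract}

\section{Introduction}

The {\it Ramsey number} $r_k(n;\ell)$ is the least $N$ for which any $\ell$-coloring of the $k$-tuples of $[N]=\{1,\ldots,N\}$ has a monochromatic set of size $n$. The classical estimates of Erd\H{o}s, Hajnal and Rado \cite{EHR65} place $r_3(n;2)$ between $2^{cn^2}$ and $2^{2^{c'n}}$. With four or more colors, the stepping-up lemma (see \cite{GRS90}) shows that the largest monochromatic set may be as small as the $(k-1)$-fold iterated logarithm of $N$.

Much larger sets can be found if a few exceptional $k$-tuples are tolerated. Answering a question of Erd\H{o}s and Hajnal \cite{EH89}, Conlon, Fox and Sudakov \cite{CFS11} proved that any $\ell$-coloring of the triples of $[N]$ has a set of size $c(\ell,\epsilon)\sqrt{\log N}$ on which one color has density at least $1-\epsilon$. They asked about higher uniformities, and Mubayi \cite{M26} recently obtained the optimal size $c(k,\ell,\epsilon)(\log N)^{1/(k-1)}$ for every $k$.

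Both results require the number of colors to be fixed. For arbitrary colorings the substitute for Ramsey's theorem is the {\it canonical} theorem of Erd\H{o}s and Rado \cite{ER50}. It says that if $N$ is large in terms of $k$ and $n$, then for every coloring of the $k$-tuples of $[N]$ there are an $n$-element set and an $I\subseteq[k]$ such that two $k$-tuples $\{x_1<\cdots<x_k\}$ and $\{y_1<\cdots<y_k\}$ of this set have the same color exactly when $x_i=y_i$ for all $i\in I$. Here too the required $N$ is a tower whose height grows with $k$ (see \cite{LR95,S96}). We show that this tower also disappears when exceptions are allowed, and we find the correct order of magnitude for every uniformity and every number of colors.

The list of patterns has to be enlarged for this. Let a set of integers be partitioned into consecutive intervals, and let $I\subseteq J\subseteq[k]$. Call a family of its $k$-tuples {\it $(I,J)$-canonical} if two members $\{x_1<\cdots<x_k\}$ and $\{y_1<\cdots<y_k\}$ have the same color exactly when
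$$x_i=y_i \mbox{ for all } i\in I,\qquad\mbox{and}\qquad x_j,y_j \mbox{ lie in the same interval for all } j\in J.$$
A family is {\it canonical} if it is $(I,J)$-canonical for one of the $3^k$ choices of $(I,J)$. The patterns with $I=J$ are those of Erd\H{o}s and Rado, and $I=J=\emptyset$ means monochromatic. An $\ell$-coloring uses at most $\ell$ colors, and we allow $\ell=\infty$.

\begin{theorem}\label{almost}
For each $k\ge2$ and $0<\epsilon<1$ there is $c=c(k,\epsilon)>0$ such that the following holds for all $N\ge N_0(k,\epsilon)$ and all $2\le\ell\le\infty$. For every $\ell$-coloring of the $k$-tuples of $[N]$ there is a set of size
$$s\ \ge\ c\left(\frac{\log N}{\log\min(\ell,\log N)}\right)^{1/(k-1)},$$
partitioned into $\lceil k^2/\epsilon\rceil$ intervals, which contains a canonical family of at least $(1-\epsilon)\binom sk$ $k$-tuples.
\end{theorem}

For $\epsilon\le1/10$ a random coloring shows that this is sharp up to the value of $c$, throughout the range of $\ell$. In particular, passing from two colors to arbitrarily many costs only a factor of order $(\log\log N)^{1/(k-1)}$.

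As in \cite{CFS11}, we obtain this from a bound for complete multipartite hypergraphs. A copy of $K_d^k(n)$ in $[N]$ consists of $n$-element sets $V_1<\cdots<V_d$, together with all $k$-tuples having their vertices in $k$ different parts. The copy is {\it canonical} if these $k$-tuples form a canonical family with respect to the intervals $V_1,\ldots,V_d$. Let $er(K_d^k(n);\ell)$ be the least $N$ such that every $\ell$-coloring of the $k$-tuples of $[N]$ has a canonical copy.

\begin{theorem}\label{main}
For all $d\ge k\ge2$ there is $C=C(k,d)$ such that, for all $n\ge3$ and $2\le\ell\le\infty$,
$$q^{n^{k-1}/(4k)}\ \le\ er(K_d^k(n);\ell)\ \le\ q^{Cn^{k-1}},\qquad\mbox{where } q=\min(\ell,n).$$
Moreover, for fixed $k$ and $n\to\infty$,
$$n^{(1-o(1))n^{k-1}}\ \le\ er(K_k^k(n);\infty)\ \le\ n^{(2k+o(1))n^{k-1}}.$$
\end{theorem}

The lower bounds come from the usual random colorings, and the content of the theorem is in the upper bounds. Two special cases have been studied before.

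If $\ell$ is fixed and $d\ge k+\ell$, then every pattern with $J\ne\emptyset$ needs more than $\ell$ colors, so a canonical copy is monochromatic. We recover the bound $2^{O(n^{k-1})}$ for the ordinary Ramsey number of $K_d^k(n)$, due to Conlon, Fox and Sudakov \cite{CFS11} for $k=3$ and to Mubayi \cite{M26} in general.

If $d=k$, the set $J$ plays no role, and finiteness of $er(K_k^k(n);\infty)$ is Rado's partite canonical theorem \cite{R54}. For graphs, Dob\'ak and Mulrenin \cite{DM} showed that the answer is $n^{\Theta(n)}$; see also \cite{GMSW}. For general $k$, Az\'ocar, Santos and Schacht \cite{ASS} proved the upper bound $n^{n^{k^2}}$ for large $n$. Sharp bounds in the tripartite case were recently obtained by Gvozdi\'c, Hunter, Milojevi\'c and Sudakov \cite{GHMS}. To our knowledge, the correct power of $n$ in the exponent was not known for any $k\ge4$.

The patterns with $I\ne J$ cannot be omitted. By stepping up, there is an $(n-1)$-coloring of the triples of a set of size $2^{2^{cn}}$ with no monochromatic set of size four. A copy of $K_4^3(n)$ with $I=J\neq\emptyset$ uses at least $n$ colors, and one with $I=J=\emptyset$ contains a monochromatic set of size four. So with the classical patterns alone the answer for $K_4^3(n)$ would be at least doubly exponential. We also stress that our results say nothing about $k$-tuples with two vertices in the same part, and they give no new bound on $r_3(n;2)$.

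Section \ref{tools} contains two counting lemmas, and Section \ref{proofs} contains the proofs of both theorems. Logarithms are to base $2$.

\section{Complete partite hypergraphs in dense hypergraphs}\label{tools}

The convexity argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}, extended to hypergraphs by Erd\H{o}s \cite{E64}, gives a lower bound on the number of complete $k$-partite subhypergraphs of a dense $k$-uniform hypergraph. We need the fact that the same argument works inside a {\it random} complete partite subhypergraph of an arbitrary host, with a loss that does not depend on the host. Inequalities of this kind are familiar from the theory of graph norms \cite{CL17,H10}, and a closely related copying inequality is the basis of Mubayi's proof \cite{M26}.

Let $X_1,\ldots,X_m$ be disjoint sets of size $M$, and put $X=X_1\times\cdots\times X_m$. A {\it $u$-box} is an array $(x_{i,j})_{i\in[m],j\in[u]}$ with $x_{i,j}\in X_i$. Repeated entries are allowed. Its {\it points} are the elements $(x_{1,a_1},\ldots,x_{m,a_m})$ of $X$, for $a\in[u]^m$. The box {\it lies in} a set $T\subseteq X$ if all its points belong to $T$. Let $\rho_u(T)$ be the fraction of the $M^{mu}$ $u$-boxes that lie in $T$. If $\rho_u(T)>0$, a {\it random $u$-box in $T$} is one chosen uniformly among these. Its distribution is unchanged if the entries of any one row are permuted.

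\begin{lemma}\label{copy}
Let $u\ge2$, let $(x_{i,j})$ be a random $u$-box in $T$, and let $z=(x_{1,u},\ldots,x_{m,u})$ be its last column. Let $R\subseteq[m]$, and suppose a set $A_z\subseteq\prod_{i\in R}X_i$ is given for each value of $z$. If $(x_{i,1})_{i\in R}\in A_z$ with probability $p$, then with probability at least $p^{(u-1)^{|R|}}$ we have $(x_{i,a_i})_{i\in R}\in A_z$ for all $a\in[u-1]^R$.
\end{lemma}

\begin{proof}
For $Q\subseteq R$, let $E_Q$ be the event that $(x_{i,a_i})_{i\in R}\in A_z$ for all $a\in[u-1]^R$ that are equal to $1$ outside $Q$. Thus $\Pr[E_\emptyset]=p$, and we want a lower bound for $\Pr[E_R]$.

Take $i\in R\setminus Q$ and condition on all entries other than $x_{i,1},\ldots,x_{i,u-1}$. This fixes $z$. Every point of the box uses exactly one entry of row $i$, so the $u-1$ remaining entries are independent and uniform on a common subset of $X_i$. The conditioning also determines a set $Y\subseteq X_i$ such that $E_Q$ holds exactly when $x_{i,1}\in Y$, and $E_{Q\cup\{i\}}$ holds exactly when $x_{i,1},\ldots,x_{i,u-1}\in Y$. Writing $\xi$ for the conditional probability of $E_Q$, we get by convexity
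$$\Pr[E_{Q\cup\{i\}}]=\mathbb E[\xi^{u-1}]\ge(\mathbb E\xi)^{u-1}=\Pr[E_Q]^{u-1}.$$
Adding the elements of $R$ one at a time proves the lemma.
\end{proof}

The second lemma disposes of repeated entries. The same computation appears in \cite{M26}.

\begin{lemma}\label{distinct}
For $u\ge 2$, a random $u$-box in $T$ has a repeated entry with probability at most $m\binom u2\rho_u(T)^{-1/u}/M$.
\end{lemma}

\begin{proof}
Fix a row $i$ and two positions in it. Choose the other rows uniformly at random, without reference to $T$. Let $\xi$ be the fraction of $x\in X_i$ that form an element of $T$ with every choice of one entry from each other row. Then $\rho_u(T)=\mathbb E[\xi^u]$. The fraction of all $u$-boxes that lie in $T$ and have equal entries in the two chosen positions is
$$\mathbb E[\xi^{u-1}]/M\le\rho_u(T)^{1-1/u}/M.$$
Divide by $\rho_u(T)$ and sum over the $m\binom u2$ choices.
\end{proof}

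\section{Proof of the main result}\label{proofs}

We first describe the idea. A standard approach to canonical theorems is to ask whether two random edges with a given intersection are likely to have the same color. If not, a random subset is rainbow. If so, there is a fairly dense subhypergraph on which the color depends on fewer coordinates. The difficulty is that the large complete partite subgraphs of this subhypergraph need not resemble random sets, so coincidences of color that are rare overall may be common on all of them.

We avoid this by measuring coincidences only inside a random box of the current host. If every coincidence that is not already forced is unlikely there, a union bound finishes the proof. Otherwise Lemma \ref{copy} lets us force one of them throughout the box. This multiplies the density of boxes by $n^{-O(n^k)}$, however small that density already is, and it can happen only a bounded number of times.

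The forced coincidences are recorded as follows. A {\it scheme} is a partition of the $k$-subsets of $[m]$ into {\it groups}, together with a set $I(P)\subseteq\bigcap_{S\in P}S$ for each group $P$. Let $\chi$ be a coloring of the $k$-tuples that meet $k$ different sets $X_i$. For a $u$-box and a $k$-subset $S$ of $[m]$, define a function on $[u]^m$ by
$$\chi_S(a)=\chi(\{x_{i,a_i}:i\in S\}).$$
The box {\it obeys} the scheme if, for each group $P$, the functions $\chi_S$ with $S\in P$ are all equal and depend only on the coordinates in $I(P)$. We then regard their common value as a function $\chi_P$ on $[u]^{I(P)}$. A {\it slot} is a pair $(P,a)$, where $P$ is a group and $a\in[u]^{I(P)}$, and its color is $\chi_P(a)$. The box {\it displays} the scheme if it obeys it and distinct slots have distinct colors.

\begin{lemma}\label{scheme}
Let $m\ge k\ge2$ and $n\ge2$, and suppose that $\chi$ uses at most $\ell$ colors. Put
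$$r=(k+1)\binom mk,\qquad t=n+r,\qquad w=\binom mk t^k+rt^{k-1},\qquad \lambda=\min\bigl(\ell,(mt)^{2k}\bigr).$$
If $T_0\subseteq X$ satisfies $\rho_t(T_0)>0$ and
\begin{equation}\label{size}
M\ \ge\ mt^2\left(\lambda^w/\rho_t(T_0)\right)^{1/n},
\end{equation}
then some $n$-box in $T_0$ has no repeated entry and displays a scheme.
\end{lemma}

\begin{proof}
We will find a set $T\subseteq T_0$, an integer $u$ with $n\le u\le t$, and a scheme such that
\begin{itemize}
\item[(a)] $\rho_u(T)\ge\lambda^{-w}\rho_t(T_0)$, and
\item[(b)] a random $u$-box in $T$ displays the scheme with probability at least $1/2$.
\end{itemize}
This suffices. By (a), (\ref{size}) and Lemma \ref{distinct}, a random $u$-box in $T$ has a repeated entry with probability less than $1/2$. So some $u$-box in $T$ has no repeated entry and displays the scheme, and we keep its first $n$ columns.

For $x,z\in X$ and $R\subseteq S\subseteq[m]$ with $|S|=k$, write $\chi(x_S)$ for the color of $\{x_i:i\in S\}$, and $\chi(x_R,z_{S\setminus R})$ for the color of $\{x_i:i\in R\}\cup\{z_i:i\in S\setminus R\}$.

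Suppose first that $\lambda=\ell$. Start with $T=T_0$ and $u=t$, and treat the $k$-subsets $S$ of $[m]$ in turn. In a random $u$-box in $T$, the $k$-tuple $\{x_{i,1}:i\in S\}$ has some color $\gamma_S$ with probability at least $1/\ell$. By Lemma \ref{copy}, the set $T'=\{x\in T:\chi(x_S)=\gamma_S\}$ satisfies $\rho_{u-1}(T')\ge\ell^{-t^k}\rho_u(T)$. Replace $(T,u)$ by $(T',u-1)$. After all $\binom mk$ sets have been treated, (a) holds. Group the sets $S$ according to $\gamma_S$, and let every $I(P)$ be empty. Every box in $T$ displays this scheme, so (b) holds as well.

From now on let $\lambda=(mt)^{2k}$. We proceed in rounds, maintaining a set $T$, an integer $u$ with $\rho_u(T)>0$, and a scheme that is obeyed by every box in $T$, of any size. At the start $T=T_0$, $u=t$, and each $k$-set $S$ forms a group by itself, with $I(\{S\})=S$. Every box obeys this scheme.

Consider a random $u$-box in $T$. If every two distinct slots have the same color with probability less than $1/\lambda$, we stop. There are at most $\binom mk t^k\le(mt)^k$ slots, and hence at most $\lambda/2$ pairs of them, so (b) holds.

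Otherwise there are distinct slots $(P,a)$ and $(P',b)$ that have the same color with probability at least $1/\lambda$. We allow $P=P'$, and we name the slots so that $|I(P)|\ge|I(P')|$. Put
$$R=I(P),\qquad D=\{i\in I(P)\cap I(P'):a_i=b_i\}.$$
After permuting the positions within each row, we may assume that $a_i=1$ for all $i\in R$ and that $b_i=u$ for all $i\in I(P')\setminus D$. Choose $S\in P$ and $S'\in P'$. Let $x$ and $z$ be the first and last columns of the box. Since the box obeys the scheme, the two slots have the same color exactly when
\begin{equation}\label{clash}
\chi(x_R,z_{S\setminus R})=\chi(x_D,z_{S'\setminus D}).
\end{equation}
As $D\subseteq R$, for fixed $z$ this is a condition on $(x_i)_{i\in R}$ alone.

For $z\in X$, let $T_z$ be the set of $x\in X$ such that (\ref{clash}) holds and the $2$-box with columns $x$ and $z$ lies in $T$. Note that $T_z\subseteq T$. By Lemma \ref{copy}, with probability at least $\lambda^{-t^{|R|}}$ every point $x$ of the box formed by the first $u-1$ columns satisfies (\ref{clash}), where $z$ is the last column. Each such point then belongs to $T_z$, because the whole $u$-box lies in $T$. Counting $u$-boxes according to their last column, we obtain
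$$\frac1{|X|}\sum_{z\in X}\rho_{u-1}(T_z)\ \ge\ \lambda^{-t^{|R|}}\rho_u(T).$$
Fix $z$ with $\rho_{u-1}(T_z)\ge\lambda^{-t^{|R|}}\rho_u(T)$. For every $x\in T_z$, the $2$-box with columns $x$ and $z$ obeys the current scheme. Together with (\ref{clash}) this gives
\begin{equation}\label{forced}
\chi(x_S)=\chi(x_R,z_{S\setminus R})=\chi(x_D,z_{S'\setminus D}).
\end{equation}
We replace $(T,u)$ by $(T_z,u-1)$ and update the scheme in one of two ways.

\medskip\noindent{\it Case 1: $D\ne R$.} Since $z$ is fixed, (\ref{forced}) shows that on every box in $T_z$ the function $\chi_S$, and therefore $\chi_P$, depends only on the coordinates in $D$. We replace $I(P)$ by its proper subset $D$.

\medskip\noindent{\it Case 2: $D=R$.} Then $I(P)\subseteq I(P')$, so $I(P)=I(P')=D$ by our choice of names. Hence $a=b$, and $P\ne P'$ because the slots are distinct. For $x\in T_z$, the $2$-box with columns $x$ and $z$ also gives $\chi(x_{S'})=\chi(x_D,z_{S'\setminus D})$. By (\ref{forced}), $\chi(x_{S'})=\chi(x_S)$. So $\chi_P=\chi_{P'}$ on every box in $T_z$. We merge $P$ and $P'$ into one group, with $I(P\cup P')=D$.

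\medskip
In both cases every box in $T_z$ obeys the new scheme, which completes the round.

The positive integer $\sum_P(1+|I(P)|)$ starts at $r$ and decreases in every round. So there are fewer than $r$ rounds, and $u>n$ throughout. If $|R|=k$ in some round, then $P=\{S\}$ and $R=S$. No other group $P'$ can have $I(P')=S$, so we are in Case 1, and the group containing $S$ has $|I(P)|<k$ from then on. Thus at most $\binom mk$ rounds have $|R|=k$, and all others have $|R|\le k-1$. The product of the factors $\lambda^{-t^{|R|}}$ is therefore at least $\lambda^{-w}$, which is (a).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} Choose $m=m(k,d)$ so large that, given a $2^k$-coloring and an arbitrary coloring of the $k$-subsets of $[m]$, some set $W\subseteq[m]$ of size $d+1$ is monochromatic in the first coloring and has an Erd\H{o}s--Rado pattern in the second. Such an $m$ exists by Ramsey's theorem and the Erd\H{o}s--Rado theorem.

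Let $r,t,w,\lambda$ be as in Lemma \ref{scheme}, let $M=\lceil mt^2\lambda^{w/n}\rceil$, and let $N=mM$. With implied constants depending only on $k$ and $d$, we have $t=O(n)$, $w/n=O(n^{k-1})$ and $\lambda\le q^{O(1)}$. Hence $N\le q^{Cn^{k-1}}$ for a suitable $C=C(k,d)$.

Given an $\ell$-coloring of the $k$-tuples of $[N]$, divide $[N]$ into intervals $X_1<\cdots<X_m$ of length $M$, and apply Lemma \ref{scheme} with $T_0=X$. The rows of the resulting box are $n$-element sets $V_i\subseteq X_i$. Write $P(S)$ for the group containing $S$ in the displayed scheme. If $e$ has one vertex in each $V_i$ with $i\in S$, and $e'$ has one vertex in each $V_i$ with $i\in S'$, then
\begin{equation}\label{pattern}
\chi(e)=\chi(e')\iff P(S)=P(S')\ \mbox{ and }\ e\cap V_i=e'\cap V_i\mbox{ for all }i\in I(P(S)).
\end{equation}

Give each $S=\{s_1<\cdots<s_k\}$ two colors: the set $\{j\in[k]:s_j\in I(P(S))\}$ and the group $P(S)$. By the choice of $m$, there are a set $W$ of size $d+1$ and sets $I,J\subseteq[k]$ such that, for all $k$-subsets $S,S'$ of $W$,
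$$I(P(S))=\{s_j:j\in I\},\qquad\quad P(S)=P(S')\iff s_j=s'_j\mbox{ for all }j\in J.$$
We claim that $I\subseteq J$. Indeed, suppose that $j\in I\setminus J$. Since $|W|>k$, there are $S,S'\subseteq W$ that differ only in their $j$th elements. They lie in the same group, so $s_j\in I(P(S))\subseteq S'$, which is false. It now follows from (\ref{pattern}) that any $d$ of the sets $V_i$ with $i\in W$ form an $(I,J)$-canonical copy of $K_d^k(n)$.

If $d=k$, we may instead take $m=k$. There is then only one group, and (\ref{pattern}) already says that the copy is canonical. In this case $w/n=(1+o(1))n^{k-1}$ and $\lambda\le n^{2k+o(1)}$, so $N\le n^{(2k+o(1))n^{k-1}}$.

For the lower bounds, color the $k$-tuples of $[N]$ independently and uniformly at random. First use $q'=\min(\ell,n-1)\ge\sqrt q$ colors. A canonical copy with $I\ne\emptyset$ needs at least $n$ colors, and one with $I=\emptyset$ contains a monochromatic $K_k^k(n)$. The expected number of the latter is less than $N^{kn}(q')^{1-n^k}$, which is at most $1$ when $N\le q^{n^{k-1}/(4k)}$.

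For $d=k$ and $\ell=\infty$, use $n^k-1$ colors. A canonical copy then has $I\ne[k]$, so its coloring does not depend on some coordinate. The expected number of such copies is at most $kN^{kn}(n^k-1)^{-(n^k-n^{k-1})}$, which is less than $1$ for a suitable $N=n^{(1-o(1))n^{k-1}}$.
\hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{almost}:} Let $d=\lceil k^2/\epsilon\rceil$, let $C\ge1$ be given by Theorem \ref{main}, and put
$$q_0=\min(\ell,\log N),\qquad n=\left\lfloor\left(\frac{\log N}{C\log q_0}\right)^{1/(k-1)}\right\rfloor.$$
For $N\ge N_0(k,\epsilon)$ we have $3\le n\le\log N$, so $\min(\ell,n)^{Cn^{k-1}}\le q_0^{Cn^{k-1}}\le N$. Hence there is a canonical copy of $K_d^k(n)$. Let $s=dn$ be its number of vertices. Two distinct random vertices of the copy lie in the same part with probability less than $1/d$. So its edges make up at least a fraction $1-\binom k2/d\ge1-\epsilon$ of the $k$-tuples of its vertex set.
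\hfill$\Box$\medskip

It remains to check that Theorem \ref{almost} is sharp for $\epsilon\le1/10$. Color at random with $q_1=\min(\ell,\lceil(\log N)^{1/(2k)}\rceil)$ colors, and let $s\ge C'(\log N/\log q_1)^{1/(k-1)}$, where $C'=C'(k)$ and $N$ are large. In a canonical family with $I\ne\emptyset$, the members of any one color share a vertex. So if the family has at least $0.9\binom sk$ members, it uses at least $0.9s/k>q_1$ colors, which is impossible.

If $I=\emptyset$, the color of a member is determined by the intervals containing its vertices. There are at most $N^ss^d$ choices for the set and its $d$ intervals, and at most $q_1^{d^k}$ choices for the colors. There are at most $2^{\binom sk/2}$ choices for the exceptional $k$-tuples, since these are at most a tenth of the total. So such a family exists with probability at most $N^ss^dq_1^{d^k-0.4\binom sk}\le N^{-s}$. The sum of these bounds over $s$ is less than $1$. Since $\log q_1=\Theta(\log\min(\ell,\log N))$, the size in Theorem \ref{almost} cannot be improved by more than a constant factor.

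\section{Concluding remarks}
\begin{itemize}
\item
Because $T_0$ is arbitrary, Lemma \ref{scheme} also gives a density theorem. Let $G$ be a $k$-uniform hypergraph on $X_1\cup\cdots\cup X_m$, and let $T_0$ be the set of points of $X$ that span a clique of $G$. Mubayi \cite{M26} proved that if $|T_0|\ge aM^m$, then $\rho_t(T_0)\ge2^{-\binom mkt^k/a}$ for every $t\ge2$. So for $a\ge1/\log\log M$ and large $M$, condition (\ref{size}) holds with $n=\lfloor c(k,m)(\log M/\log\log M)^{1/(k-1)}\rfloor$. Thus, however the edges of $G$ are colored, $G$ contains a complete $m$-partite subhypergraph with parts of this size whose coloring has the form (\ref{pattern}). This is a canonical version of Mubayi's blow-up theorem.

\item
We have seen that the classical patterns do not suffice in Theorem \ref{main}, but we have not shown that each of the $3^k$ patterns is needed. It would be interesting to identify the shortest list for which the theorem remains true.

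\item
Our constant $C(k,d)$ grows like a tower in $d$, because of the final appeal to the theorems of Ramsey and of Erd\H{o}s and Rado. We do not know whether this is necessary once $n$ is large in terms of $d$. In particular, can the constant $c$ in Theorem \ref{almost} be taken independent of $\epsilon$, with only $N_0$ depending on it?
\end{itemize}

\end{document}
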